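\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\IZ{\mathbb Z}
\def\IT{\mathbb T}
\def\IA{\mathbb A}
\def\IP{\mathbb P}
\def\IQ{\mathbb Q}
\def\IS{\mathbb S}
\def\IF{\mathbb F}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\DC{\mathbf{DC}}
\def\AC{\mathbf{AC}}
\def\ACD{\mathbf{AC}(\IN)}
\def\TD{\mathbf{T}(\IN)}
\def\cT{\mathcal T}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\newcommand{\cat}{{}^\frown}
\newcommand{\rs}{{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}


\begin{document}
\title[Countable choice and countable products]{Countable choice does not imply the countable Tychonov theorem}
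\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\ZF$, the statement ``every countable product of compact spaces is compact'' follows from Dependent Choices and implies the countable axiom of choice. We prove that it does not follow from the countable axiom of choice, which settles a long-standing question. More precisely, for each infinite cardinal $\kappa$ we build a model of $\ZF$ where every $\kappa$-indexed family of non-empty sets has a choice function, and where some sequence of separable, first countable, compact Hausdorff spaces has a product which is not even countably compact. In the same model, the Alaoglu theorem holds for each term of some sequence of Banach spaces and fails for their $\ell^1$-sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Presentation of the results}
Kelley \cite{Kel} showed that, over $\ZF$, Tychonov's theorem is equivalent to the Axiom of Choice. Its countable version is the following statement:
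\begin{quote}
$\TD$: {\em The product of any sequence of compact spaces is compact.}
\end{quote}
It is a consequence of the axiom $\DC$ of Dependent Choices, and by Kelley's argument it implies the countable axiom of choice $\ACD$ (see \cite[Section~4.8]{Her}).

Several compactness theorems first obtained with $\DC$ were later found to need only $\ACD$. Morillon proved this for the unit ball of a uniformly convex Banach space in the convex topology \cite{Mo08a}, and then for the closed subsets of $[0,1]^I$ which lie in $c_0(I)$ \cite{Mo08b}. The last question of \cite{Mo08a} asks which closed subsets of cubes can be proved compact with $\DC$, and which with $\ACD$. The basic problem in this direction is the following one.
\begin{quote}
{\em Does $\ACD$ imply $\TD$?}
\end{quote}
It is recorded as open in \cite{Mo08b}, with references to Brunner \cite{Br85} and to Howard, Keremedis, Rubin and Stanley \cite{HKRS}. As far as we know it has stayed open since then. Positive answers are known for metric factors (see \cite{KTW}), for factors whose non-empty closed sets admit a choice function (by Loeb's theorem \cite{Lo}), and for factors which admit a function extracting a convergent subsequence from each sequence \cite{Mo08b}. The answer is also positive when there is a free ultrafilter on $\IN$ (see Remark~\ref{rem:ultra}).

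We show that the general answer is negative. It remains negative for Hausdorff factors, and when $\ACD$ is replaced by the choice axiom $\AC(\kappa)$ for families indexed by any one cardinal $\kappa$.

\begin{theorem}\label{theo:main}
Let $L_\lambda$ be a countable model of $\ZFC$, and let $\kappa$ be an infinite cardinal of $L_\lambda$. There is a transitive model $M$ of $\ZF+\AC(\kappa)$, with the same ordinals and the same alephs as $L_\lambda$, in which there is a sequence $(K_n)_{n\in\IN}$ of spaces such that:
\begin{enumerate}[(i)]
\item each $K_n$ is compact, Hausdorff and first countable, and contains $\IN$ as a dense set of isolated points;
\item the sequence $\big((k,k,k,\dots)\big)_{k\in\IN}$ has no cluster point in $\prod_{n\in\IN}K_n$.
\end{enumerate}
\end{theorem}

By the usual reflection argument, if $\ZF$ is consistent then so is $\ZF+\ACD+\neg\TD$. The hypothesis $\AC(\kappa)$ cannot be required for all $\kappa$ at once, since choice for all well-ordered families implies $\DC$. The spaces $K_n$ are closed subsets of cubes, so the two classes in Morillon's question do behave differently: the compact closed subsets of cubes are stable under countable products in $\ZF+\DC$, but not provably so in $\ZF+\ACD$. In Section~\ref{sec:cons} we deduce that $\AC(\kappa)$ proves neither the diagonal extraction of subsequences, nor the non-emptiness of inverse limits of sequences of non-empty compact Hausdorff spaces, nor the stability of the Alaoglu theorem under countable $\ell^1$-sums.

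\subsection{Some weak forms of $\AC$}
We refer to \cite{Her} and \cite{Je73} for background. For an infinite well-ordered cardinal $\kappa$, we consider:
\begin{quote}
$\AC(\kappa)$: {\em Every family $(A_\xi)_{\xi<\kappa}$ of non-empty sets has a choice function.}
\end{quote}
Thus $\ACD$ is $\AC(\aleph_0)$. The axiom $\DC$ states that every non-empty tree of finite sequences without terminal node has an infinite branch. One has
$$\big(\forall\kappa\ \AC(\kappa)\big)\ \Rightarrow\ \DC\ \Rightarrow\ \TD\ \Rightarrow\ \ACD.$$
The first implication is due to Jensen, who also showed that no single $\AC(\kappa)$ implies $\DC$ (see \cite[Chapter~8]{Je73}).

\begin{remark}\label{rem:ultra}
With $\ACD$, a countable product of compact spaces is compact as soon as each sequence in it has a cluster point \cite{HKRS}. Given a free ultrafilter on $\IN$, one gets such a point by choosing in each factor a limit along the ultrafilter. So no permutation model separates $\ACD$ from $\TD$, and neither does a symmetric extension which adds no reals. In particular $\TD$ holds in the version of Jensen's model of $\ACD+\neg\DC$ which is recalled in \cite{FGK}. Together with Theorem~\ref{theo:main}, this places $\TD$ strictly between $\ACD$ and $\DC$.
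\end{remark}

\subsection{The method and its sources}
In Section~\ref{sec:trees} we build $K_{n+1}$ from $K_n$ by replacing each non-isolated point with a circle. This is Fedorchuk's method of resolutions \cite{Fed}. The resulting points form a tree, and a cluster point in $\prod_nK_n$ yields a branch of this tree. So we need a model of $\AC(\kappa)$ in which such a tree has no branch.

From Jensen's model we take the idea of using well-founded subtrees as supports, and of proving choice by gluing independent copies of supports. A new difficulty is that our circles must be compact in the final model. Every new real therefore creates new points, which have to be resolved in their turn, and the tree cannot be indexed in the ground model. We obtain it as the limit of a chain of generic extensions, built by amalgamation (Sections~\ref{sec:states} to~\ref{sec:model}).

Independent copies must have no new point in common. This comes from the category lemma of Section~\ref{sec:cat}, which is an instance of Hjorth's turbulence \cite{Hj}. The link between turbulence and intersections of generic extensions is due to Larson and Zapletal \cite{LZ}. We prove the form that we need.

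\section{Circle trees and compactifications of $\IN$}\label{sec:trees}
{\em No form of choice is used in this section unless it is mentioned.}

\subsection{A criterion of compactness}
All filters are proper. Two filters are {\em compatible} if some filter includes both. A filter on $\IN$ is {\em free} if it contains the cofinite sets.

\begin{lemma}\label{lem:crit}
Let $D$ be a dense subset of a regular space $K$. If every filter on $D$ has a cluster point in $K$, then $K$ is compact.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be a non-empty family of non-empty closed sets, stable under finite intersections. The sets $U\cap D$, where $U$ is open and includes a member of $\mathcal C$, generate a filter on $D$. Let $x$ be a cluster point of this filter. If $x\notin C$ for some $C\in\mathcal C$, regularity gives an open set $U\supseteq C$ which misses a neighborhood of $x$, and this is impossible. So $x\in\bigcap\mathcal C$.
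\end{proof}

\subsection{Nodes}
\subsubsection{Definition}
Let $\IT:=\IR/\IZ$, and let $\bar r\in\IT$ denote the class of a real $r$. We write $d$ for the usual distance on $\IT$, and for the maximum distance on $[0,1]\times\IT^n$. Given a finite sequence $t=(f_0,\dots,f_{n-1})$ of elements of $\IR^{\IN}$, put
$$\iota_t(k):=\big(2^{-k},\overline{f_0(k)},\dots,\overline{f_{n-1}(k)}\big)\in[0,1]\times\IT^n\qquad(k\in\IN).$$
Let $X_t$ be the closure of the range of $\iota_t$, and let $p_t:=(0,\bar0,\dots,\bar0)$. We identify $k$ with $\iota_t(k)$, so that $\IN$ is a dense set of isolated points of the compact metric space $X_t$. When $p_t\in X_t$, we define:
\begin{itemize}
\item $\cF_t$, the (free) filter of traces on $\IN$ of the neighborhoods of $p_t$;
\item $E_t$, the space of those $f\in\IR^\IN$ which extend continuously to $X_t\setminus\{p_t\}$, with the topology of uniform convergence on the compact subsets of $X_t\setminus\{p_t\}$;
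\item $H_t$, the space of those $h\in\IR^\IN$ which extend continuously to $X_t$, with the supremum norm;
\item $\ell_t:H_t\to\IR$, the evaluation at $p_t$.
\end{itemize}
A function and its continuous extension are denoted by the same letter. The space $H_t$ is a separable Banach space and $E_t$ is a separable Fr\'echet space. Call $f\in E_t$ {\em full} if every point of $\IT$ is a cluster value of $\bar f$ along $\cF_t$. If $f$ is full and $h\in H_t$, then $f+h$ is full.

\begin{definition}
The empty sequence is a {\em node}. A sequence $u\cat f$ is a {\em node} if $u$ is a node and $f$ is a full element of $E_u$.
\end{definition}

By induction, $p_t\in X_t$ for every node $t$, so the definition makes sense. The filter $\cF_{u\cat f}$ is generated by $\cF_u$ and the sets $\{k:d(\overline{f(k)},\bar0)<\varepsilon\}$, for $\varepsilon>0$.

\begin{lemma}\label{lem:spaces}
Let $t$ be a node.
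\begin{enumerate}[(i)]
\item\label{it:dense} The inclusion of $H_t$ into $E_t$ is continuous and has dense range.
\item\label{it:disc} Every neighborhood of $0$ in $E_t$ contains elements $h\in H_t$ with any prescribed value of $\ell_t(h)$.
\item\label{it:meager} The bounded functions form a meager $F_\sigma$ subset of $E_t$, and the full functions form a dense $G_\delta$ subset.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subseteq X_t\setminus\{p_t\}$ be compact. Take $\chi\in H_t$ equal to $1$ on $C$ and to $0$ near $p_t$. For $f\in E_t$, the function $\chi f$ belongs to $H_t$ and agrees with $f$ on $C$. This gives \eqref{it:dense}, and the multiples of $1-\chi$ give \eqref{it:disc}.

Integers close enough to $p_t$ lie outside $C$, and the value of $f\in E_t$ at one integer can be changed freely. So each closed set $\{f:\sup_k|f(k)|\le m\}$ has empty interior. For the same reason, given $m\geq1$ and a non-empty open arc $J$, the set of $f$ such that $\overline{f(k)}\in J$ for some $k$ with $d(\iota_t(k),p_t)<1/m$ is open and dense. This gives \eqref{it:meager}.
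\end{proof}

\subsubsection{Equivalent nodes}\label{subsubsec:equiv}
We define a relation $\sim$ between nodes of the same length by $\varnothing\sim\varnothing$ and
$$u\cat f\sim u'\cat f'\iff u\sim u',\quad f'-f\in H_u\quad\text{and}\quad\ell_u(f'-f)\in\IZ.$$
If $t\sim t'$, the identity of $\IN$ extends to a homeomorphism from $X_t$ onto $X_{t'}$ which sends $p_t$ to $p_{t'}$. Indeed, suppose that $\psi$ is such a homeomorphism for $u\sim u'$, and that $h:=f'-f\in H_u$. Then
\begin{equation}\label{eq:homeo}
(x,\gamma)\mapsto\big(\psi(x),\gamma+\overline{h(x)}\big)
\end{equation}
is a homeomorphism from $X_{u\cat f}$ onto $X_{u'\cat f'}$ extending the identity of $\IN$. It respects the distinguished points when $\ell_u(h)\in\IZ$. It follows by induction that $\sim$ is an equivalence relation, and that $\cF_t$, $E_t$, $H_t$ and $\ell_t$ depend only on the class of $t$.

A {\em branch} is a sequence $(t_n)_{n\in\IN}$ of nodes such that $t_n$ has length $n$ and $t_{n+1}\rs n\sim t_n$ for every $n$.

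\begin{remark}\label{rem:abs}
A function belongs to $H_t$ if and only if it is uniformly continuous on $\iota_t[\IN]$. It belongs to $E_t$ if and only if it is uniformly continuous on each set $\{\iota_t(k):d(\iota_t(k),p_t)>1/m\}$. So these relations, the graph of $\ell_t$, the notion of a node and the relation $\sim$ can all be expressed with quantifiers over integers. They are absolute for transitive models of $\ZF$. A model which contains $t$ also contains a sequence dense in $H_t$, hence in $E_t$, by the Stone--Weierstrass theorem.
\end{remark}

\subsection{The spaces attached to a circle tree}
\begin{definition}
A {\em circle tree} is a set $\cT$ of nodes which contains $\varnothing$, is closed under initial segments and under $\sim$, and is such that for each $u\in\cT$ the set $\{f:u\cat f\in\cT\}$ is a coset of $H_u$. We denote by $\cT_n$ the set of its nodes of length $n$.
\end{definition}

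Equivalent nodes of $\cT$ have the same coset. Up to $\sim$, the immediate successors of $u$ are the nodes $u\cat(f+\theta)$, where $f$ is any member of the coset and $\theta$ is a real taken modulo $1$. They form a circle without a preferred origin.

\begin{lemma}\label{lem:filters}
Let $\cT$ be a circle tree and let $n\in\IN$.
\begin{enumerate}[(i)]
\item\label{it:conv} For $t,t'\in\cT_n$, the map $\iota_t$ converges along $\cF_{t'}$, and its limit is $p_t$ if and only if $t\sim t'$. In particular, $\cF_t$ and $\cF_{t'}$ are compatible only if $t\sim t'$.
\item\label{it:compat} Every free filter on $\IN$ is compatible with $\cF_t$ for some $t\in\cT_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. Both claims are clear for $n=0$.

\eqref{it:conv} Let $t=u\cat f$ and $t'=u'\cat f'$. As $\cF_{u'}\subseteq\cF_{t'}$, the map $\iota_u$ has a limit $x$ along $\cF_{t'}$. If $u\not\sim u'$, then $x\neq p_u$, so $f$ is continuous at $x$ and $\iota_t$ converges to $(x,\overline{f(x)})\ne p_t$. If $u\sim u'$, then $x=p_u$ and $h:=f-f'\in H_u$. Along $\cF_{t'}$, the function $\overline{f'}$ tends to $\bar0$ and $h$ tends to $\ell_u(h)$. So $\iota_t$ converges to $(p_u,\overline{\ell_u(h)})$, which equals $p_t$ exactly when $t\sim t'$.

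\eqref{it:compat} Suppose that $\cG$ and $\cF_u$ generate a filter $\cG'$, and take $f$ with $u\cat f\in\cT$. Since $\IT$ is compact, $\bar f$ has a cluster value $\bar\theta$ along $\cG'$. Then $t:=u\cat(f-\theta)$ belongs to $\cT$, and $\cF_t$ is compatible with $\cG$.
\end{proof}

Given a circle tree $\cT$, let $K_n$ be the closure in $\prod_{t\in\cT_n}X_t$ of the range of the map $k\mapsto(\iota_t(k))_{t\in\cT_n}$. We identify this range with $\IN$, and we write $\pi_t:K_n\to X_t$ for the projections. By Lemma~\ref{lem:filters}\eqref{it:conv}, for $t\in\cT_n$ the filter $\cF_t$ converges in $K_n$ to a point $x_t$.

\begin{theorem}\label{theo:spaces}
Let $\cT$ be a circle tree.
\begin{enumerate}[(i)]
\item\label{it:K1} Each $K_n$ is a first countable compact Hausdorff space in which $\IN$ is a dense set of isolated points, and $K_n\setminus\IN=\{x_t:t\in\cT_n\}$.
\item\label{it:K2} Assume $\ACD$. If the sequence $((k,k,\dots))_{k\in\IN}$ has a cluster point in $\prod_nK_n$, then $\cT$ contains a branch.
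\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{it:K1} As a subspace of a product of metric spaces, $K_n$ is regular and Hausdorff. For $k\in\IN$ and $t\in\cT_n$, the open set $\pi_t^{-1}(k)$ meets the dense set $\IN$ only in $k$. So it equals $\{k\}$, and $k$ is isolated.

A filter on $\IN$ which is not free has a cluster point in $\IN$. A free filter has some $x_t$ as a cluster point, by Lemma~\ref{lem:filters}\eqref{it:compat}. So $K_n$ is compact by Lemma~\ref{lem:crit}. If $x\in K_n\setminus\IN$, the neighborhoods of $x$ trace a free filter on $\IN$. This filter is compatible with some $\cF_t$, whence $x=x_t$.

By Lemma~\ref{lem:filters}\eqref{it:conv} we now have $\pi_t^{-1}(p_t)=\{x_t\}$. So the closed neighborhoods $\{x:d(\pi_t(x),p_t)\le2^{-m}\}$ of $x_t$ decrease to $\{x_t\}$. By compactness they form a base at $x_t$. In particular, the neighborhoods of $x_t$ trace exactly $\cF_t$ on $\IN$.

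\eqref{it:K2} Let $(y_n)_n$ be a cluster point. No $y_n$ is isolated, so by $\ACD$ we can choose $t_n\in\cT_n$ with $y_n=x_{t_n}$. The filters $\cF_{t_n}$ and $\cF_{t_{n+1}}$ are compatible, because every neighborhood of $(y_n,y_{n+1})$ contains a point $(k,k)$. Hence $\cF_{t_n}$ and $\cF_{t_{n+1}\rs n}$ are compatible, and $t_{n+1}\rs n\sim t_n$.
\end{proof}

It remains to find a model of $\ZF+\AC(\kappa)$ with a circle tree which contains no branch. {\em In Sections~\ref{sec:cat} to~\ref{sec:model} the metatheory is $\ZFC$.}

\section{A category lemma}\label{sec:cat}
\begin{lemma}\label{lem:cat}
Let $E$ and $H$ be separable Fr\'echet spaces such that $H$ is a dense vector subspace of $E$ and the inclusion is continuous. Let $\ell:H\to\IR$ be linear and continuous, and let $F,F':E\to\IT$ be Borel. Let $O\subseteq E$ be non-empty, open and convex, and let $W\subseteq H$ be non-empty and open. Assume that
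$$F'(e+w)=F(e)+\overline{\ell(w)}$$
for all $(e,w)$ in a comeager subset of $O\times W$. Then:
\begin{enumerate}[(i)]
\item\label{it:cat1} there is a neighborhood $U$ of $0$ in $E$ such that $\ell$ does not take the value $1/2$ on $U\cap H$;
\item\label{it:cat2} if $\ell=0$, then $F$ is constant on a comeager subset of $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $v\in H$ {\em good} if $F(e+v)=F(e)+\overline{\ell(v)}$ for all $e\in O\cap(O-v)$ outside a meager set. We first show that every $v$ is good.

Let $W_0$ be the set of $w\in W$ for which the assumed equation holds on a comeager set of $e\in O$. By the Kuratowski--Ulam theorem \cite[8.41]{Ke}, $W_0$ is comeager in $W$. Let $v\in W-W$. The open set $W\cap(W+v)$ is non-empty, so $v=w-w'$ for some $w,w'\in W_0$. For $e\in O\cap(O-v)$ outside a meager set,
$$F(e+v)+\overline{\ell(w')}=F'(e+w)=F(e)+\overline{\ell(w)}.$$
So $v$ is good. For an arbitrary $v\in H$, there is $m\ge1$ with $v/m\in W-W$. If $e$ and $e+v$ lie in $O$, so do all the points $e+jv/m$ for $0\le j\le m$. Adding $m$ equations, we see that $v$ is good.

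Let $\varepsilon>0$. Call a non-empty open set $O_1\subseteq O$ an {\em $\varepsilon$-set with value $\gamma_1$} if $d(F(e),\gamma_1)\le\varepsilon$ on a comeager subset of $O_1$. Since $F$ is Borel, the union of the $\varepsilon$-sets is dense in $O$. Let $O_1,O_2$ be $\varepsilon$-sets with values $\gamma_1,\gamma_2$, and let $v\in H\cap(O_2-O_1)$. Evaluating the equation for $v$ at a point of $O_1\cap(O_2-v)$ outside the exceptional meager sets, we get
\begin{equation}\label{eq:cat}
d\big(\gamma_2-\gamma_1,\overline{\ell(v)}\big)\le2\varepsilon.
\end{equation}
With $\varepsilon=1/8$, $O_2=O_1$ and $\gamma_2=\gamma_1$, this proves \eqref{it:cat1} for $U:=O_1-O_1$.

Assume now that $\ell=0$. Since $H$ is dense, it meets every set $O_2-O_1$. By \eqref{eq:cat}, $F$ stays within $3\varepsilon$ of $\gamma_1$ on a comeager subset of $O$. As $\varepsilon$ is arbitrary, \eqref{it:cat2} follows.
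\end{proof}

\section{Charts and states}\label{sec:states}
\subsection{Conventions on forcing}
We use the standard theory of forcing, as in \cite{Je03}. Call a poset {\em small} if it is $\sigma$-centered and has at most $2^{\aleph_0}$ elements. Small posets preserve cardinals and the value of $2^{\aleph_0}$, and they remain small in small generic extensions. Up to forcing equivalence, they are stable under two-step iterations, and under finite support products with at most $2^{\aleph_0}$ factors.

Let $N$ be a countable transitive model of $\ZFC$. In $N$, let $Z=\prod_{a\in A}Z_a$ be a product of at most $2^{\aleph_0}$ Polish spaces. The {\em Cohen forcing of $Z$} consists of the non-empty open sets which depend on finitely many coordinates. It is small, since the finite support product of countable bases is dense in it. We identify a generic filter with the {\em generic point} $z$ which it determines. The following facts are classical.
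\begin{enumerate}[(F1)]
\item Restrictions of a generic point to subproducts in $N$ are generic. So is its image under a homeomorphism of such products, coded in $N$, if each coordinate of the homeomorphism and of its inverse depends on finitely many coordinates.
\item Each element of $\IT$ in $N[z]$ has the form $F(z\rs A_0)$, where $A_0$ is countable in $N$ and $F$ is a Borel map coded in $N$. The point $z\rs A_0$ belongs to a Borel set coded in $N$ if and only if this set is comeager in some basic neighborhood of $z\rs A_0$.
\item If $G$ and $G'$ are mutually generic over $N$ (for arbitrary posets), then every real in $N[G]\cap N[G']$ belongs to $N$.
\end{enumerate}

From now on, we fix $L_\lambda$ and $\kappa$ as in Theorem~\ref{theo:main}. We let $V$ be an extension of $L_\lambda$ by $\kappa$ Cohen reals. Thus $\kappa\le2^{\aleph_0}$ in $V$ and in its small generic extensions.

\subsection{Charts}
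A chart describes a well-founded part of a circle tree. Let $\alpha$ be a set of non-empty nodes.
\begin{itemize}
\item A node $u$ is {\em resolved by $\alpha$} if $u\sim u'$ for some $u'\cat f\in\alpha$.
\item A node is {\em visible from $\alpha$} if it is empty, or if it has the form $u\cat a$, where $u\sim u'$ and $a-f\in H_u$ for some $u'\cat f\in\alpha$.
\end{itemize}
Both properties are invariant under $\sim$, and they persist when $\alpha$ grows. The members of $\alpha$ are visible from $\alpha$.

\begin{definition}
The set $\alpha$ is a {\em chart} if:
\begin{enumerate}[(C1)]
\item whenever $u\cat f,\ u'\cat f'\in\alpha$ and $u\sim u'$, one has $f'-f\in H_u$;
\item every node resolved by $\alpha$ is visible from $\alpha$;
\item no branch consists of nodes resolved by $\alpha$.
\end{enumerate}
\end{definition}

Given (C2), condition (C3) expresses the well-foundedness of a relation on the set $\{u:\exists f\ u\cat f\in\alpha\}$. Together with Remark~\ref{rem:abs}, this shows that being a chart is absolute for transitive models of $\ZFC$.

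\begin{lemma}\label{lem:chart}
Let $\alpha$ be a chart.
\begin{enumerate}[(i)]
\item\label{it:ch1} The proper initial segments of a visible node are resolved, hence visible.
\item\label{it:ch2} If $u\cat f$ and $u'\cat f'$ are visible and $u\sim u'$, then $f'-f\in H_u$, and $u'\cat f'\sim u\cat(f+\theta)$ for $\theta:=\ell_u(f'-f)$.
\item\label{it:ch3} If $u$ is resolved by $\alpha$ and $u\cat a$ is visible from a chart $\alpha'\supseteq\alpha$, then $u\cat a$ is visible from $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:ch1} follows from (C2) by induction, and \eqref{it:ch2} follows from (C1). For \eqref{it:ch3}, take $u'\cat f\in\alpha$ with $u'\sim u$, and apply \eqref{it:ch2} to the chart $\alpha'$.
\end{proof}

\subsection{States and their extensions}
\subsubsection{States}
A {\em state} is a pair $s=(N,\alpha)$, where $N$ is a small generic extension of $V$ (possibly $V$ itself) and $\alpha\in N$ is a chart. Its {\em frontier} $\Phi_s$ is the set of nodes of $N$ which are visible from $\alpha$ and not resolved by $\alpha$. In $N$, form the products
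$$E(s):=\prod_{[u]\in\Phi_s/\sim}E_u,\qquad H(s):=\prod_{[u]\in\Phi_s/\sim}H_u.$$
We write $f_u$ for the coordinate of $f$ at the class of $u$, and $\IA_s$ for the Cohen forcing of $E(s)$.

If $f$ is a generic point of $E(s)$, each $f_u$ is full by Lemma~\ref{lem:spaces}\eqref{it:meager}. The set
$$\alpha^f:=\alpha\cup\{u\cat f_u:u\in\Phi_s\}$$
is then a chart. Indeed (C1) and (C2) are clear. The nodes resolved by $\alpha^f$ are visible from $\alpha$, so a branch of such nodes would consist of nodes resolved by $\alpha$.

\begin{definition}
A state $s'=(N',\alpha')$ {\em extends} $s=(N,\alpha)$, in symbols $s<s'$, if $\alpha\subseteq\alpha'$ and there is a point $f$ of $E(s)$, generic over $N$, such that:
\begin{enumerate}[(a)]
\item $N'$ is a small generic extension of $N[f]$;
\item $u\cat f_u$ is visible from $\alpha'$ for every $u\in\Phi_s$.
\end{enumerate}
\end{definition}

So the frontier of $s$ has to be resolved generically, and nothing is required of the rest of $\alpha'$. The relation $<$ is transitive: if $s<s'<s''$, a point $f$ which witnesses $s<s'$ also witnesses $s<s''$.

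\subsubsection{Schemes}
A {\em scheme over $s=(N,\alpha)$} is a pair $\sigma=(\dot\IQ,\dot\alpha)\in N$ such that $\IA_s$ forces $\dot\IQ$ to be a small poset, and $\IP_\sigma:=\IA_s*\dot\IQ$ forces that $\dot\alpha$ is a chart including $\alpha$ from which all the nodes $u\cat\dot f_u$, $u\in\Phi_s$, are visible. Here $\dot f$ names the generic point of $E(s)$. If $G\subseteq\IP_\sigma$ is generic over $N$, then
$$s[G]:=(N[G],\dot\alpha^G)$$
extends $s$. Conversely, every extension of $s$ has this form. To see it, take names for the poset and for the chart, and modify them so that they give the trivial poset or the chart $\alpha^{\dot f}$ wherever they fail to be suitable.

\section{Amalgamation}\label{sec:amalg}
\subsection{Definition of the amalgam}
Fix a state $s=(N,\alpha)$. In $N$, fix a set $I$ of at most $2^{\aleph_0}$ elements, with a distinguished element $0$, and a family $(\sigma_i)_{i\in I}$ of schemes $\sigma_i=(\dot\IQ_i,\dot\alpha_i)$ over $s$. An {\em amalgam} of this family is obtained in three steps.

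\smallskip\noindent{\em Step 1.} Take a point $(f,(h^i)_{i\ne0})$ of $E(s)\times H(s)^{I\setminus\{0\}}$, generic over $N$. Put
$$h^0:=0,\qquad f^i:=f+h^i,\qquad N^*:=N[f,(h^i)_{i\neq0}].$$
By (F1), for each $i$ the point $(f^i,(h^j-h^i)_{j\ne i})$ is also generic over $N$, and it generates $N^*$.

\smallskip\noindent{\em Step 2.} In $N[f^i]$, let $\IQ_i$ be the value of $\dot\IQ_i$. A generic filter $g_i\subseteq\IQ_i$ gives a generic filter $G_i:=f^i*g_i$ of $\IP_{\sigma_i}$, and a state
$$s_i=(N_i,\alpha_i):=s[G_i].$$
Let $\IS_i\in N[f^i]$ be the iteration of $\IQ_i$ followed by $\IA_{s_i}$. Take a family $(g_i*b^i)_{i\in I}$, generic over $N^*$ for the finite support product of the $\IS_i$. Thus $b^i$ is a point of $E(s_i)$, generic over $N_i$.

\smallskip\noindent{\em Step 3.} Put
$$N':=N^*[(g_i*b^i)_{i\in I}],\qquad\alpha':=\bigcup_{i\in I}\alpha_i^{b^i},\qquad s':=(N',\alpha').$$

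\smallskip
By the product lemma, the following holds for each $i\in I$.
\begin{quote}
$(*)$ Over $N[f^i]$, the filter $g_i*b^i$ and the object $\big((h^j-h^i)_{j\ne i},(g_j*b^j)_{j\ne i}\big)$ are mutually generic for small posets, and together they generate $N'$.
\end{quote}

The states $s_i$ attach the same circles to the nodes of $\Phi_s$, since $f^j_u-f^i_u\in H_u$. We now show that they see no common point on these circles.

\subsection{Independence of the copies}
\begin{lemma}\label{lem:reals}
Let $i\ne j$, let $w:=h^j-h^i$, and let $\theta\in N_i$ and $\theta'\in N_j$ be real numbers.
\begin{enumerate}[(i)]
\item\label{it:r1} If $\theta'-\theta\in\IZ$, then $\theta\in N$.
\item\label{it:r2} If $u\in\Phi_s$, then $\theta'-\theta+\ell_u(w_u)\notin\IZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $\overline{\theta'}=\bar\theta+\overline{\ell(w)}$, where $\ell$ is either $0$ or the map $v\mapsto-\ell_u(v_u)$. Then $\theta$ belongs both to $N_i$ and to $N_j[w]$. By $(*)$ and (F3), $\theta\in N[f^i]$. In the same way, $\theta'\in N[f^j]$.

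By (F2), we can find in $N$ a countable set $A_0\subseteq\Phi_s/{\sim}$, containing $[u]$ in the second case, and Borel maps $F,F'$ such that $\bar\theta=F(f^i\rs A_0)$ and $\overline{\theta'}=F'(f^j\rs A_0)$. Let $E$ and $H$ be the subproducts of $E(s)$ and $H(s)$ indexed by $A_0$. They are separable Fr\'echet spaces, and $H$ is continuously and densely included in $E$ by Lemma~\ref{lem:spaces}\eqref{it:dense}.

Since $f^j=f^i+w$, the equation $F'(e+v)=F(e)+\overline{\ell(v)}$ holds at the generic point $(e,v)=(f^i\rs A_0,w\rs A_0)$ of $E\times H$. By (F2), it holds on a comeager subset of a neighborhood $O\times W$ of this point, coded in $N$, and we may take $O$ convex. We apply Lemma~\ref{lem:cat} in $N$.

If $\ell=0$, then $F$ has a constant value, which lies in $N$, on a comeager subset of $O$. By genericity this value is $\bar\theta$, and \eqref{it:r1} follows. In the second case, Lemma~\ref{lem:cat}\eqref{it:cat1} contradicts Lemma~\ref{lem:spaces}\eqref{it:disc}, and \eqref{it:r2} follows.
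\end{proof}

\begin{lemma}\label{lem:nodes}
Let $i\ne j$. Let $t\in N_i$ be visible from $\alpha_i$, and let $t'\in N_j$ be visible from $\alpha_j$. If $t\sim t'$, then $t$ is equivalent to a node of $N$ which is visible from $\alpha$.
\end{lemma}
\begin{proof}
We use induction on the length, the case of the empty node being trivial. Let $t=v\cat a$ and $t'=v'\cat a'$. By Lemma~\ref{lem:chart}\eqref{it:ch1} and the induction hypothesis, $v$ and $v'$ are equivalent to a node $u\in N$ visible from $\alpha$.

Suppose that $u$ is resolved by $\alpha$. Replacing $u$ by an equivalent node, we may assume that $u\cat c\in\alpha$ for some $c$. Since $\alpha\subseteq\alpha_i\cap\alpha_j$, Lemma~\ref{lem:chart}\eqref{it:ch2} gives reals $\theta\in N_i$ and $\theta'\in N_j$ with $t\sim u\cat(c+\theta)$ and $t'\sim u\cat(c+\theta')$. Then $\theta'-\theta\in\IZ$, so $\theta\in N$ by Lemma~\ref{lem:reals}\eqref{it:r1}. The node $u\cat(c+\theta)$ is as required.

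Otherwise $u\in\Phi_s$. Then $u\cat f^i_u$ is visible from $\alpha_i$, and $u\cat f^j_u$ is visible from $\alpha_j$. So there are reals $\theta\in N_i$ and $\theta'\in N_j$ with $t\sim u\cat(f^i_u+\theta)$ and $t'\sim u\cat(f^j_u+\theta')$. Now $t\sim t'$ means that $\theta'-\theta+\ell_u(h^j_u-h^i_u)\in\IZ$, which is excluded by Lemma~\ref{lem:reals}\eqref{it:r2}.
\end{proof}

\subsection{The amalgam is a common extension}
\begin{proposition}\label{prop:amalg}
\begin{enumerate}[(i)]
\item\label{it:am1} The pair $s'$ is a state, and $s<s_i<s'$ for every $i\in I$.
\item\label{it:am2} If $\sigma_i=\sigma$ for infinitely many $i$, and if $r\in\IP_\sigma$, then $r\in G_i$ for one of these $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{it:am1} We show that $\alpha'$ is a chart. Condition (C2) is inherited from the charts $\alpha_i^{b^i}$. Note that if $v\cat a\in\alpha_i^{b^i}$, then $v$ belongs to $N_i$ and is visible from $\alpha_i$.

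For (C1), let $v\cat a\in\alpha_i^{b^i}$ and $v'\cat a'\in\alpha_j^{b^j}$, with $v\sim v'$. We may assume that $i\ne j$. By Lemma~\ref{lem:nodes}, $v$ is equivalent to a node $u\in N$ visible from $\alpha$. If $u$ is resolved by $\alpha$, say $u\sim u'$ and $u'\cat c\in\alpha$, then $a-c$ and $a'-c$ belong to $H_u$. If $u\in\Phi_s$, then $a-f^i_u$, $a'-f^j_u$ and $f^j_u-f^i_u$ belong to $H_u$. In both cases $a'-a\in H_u$.

For (C3), suppose that $(t_m)_{m\in\IN}$ is a branch of nodes resolved by $\alpha'$. As $\alpha$ is a chart, some $t_n$ is not resolved by $\alpha$. Then $t_{n+1}$ is not visible from $\alpha$. For each $m>n$, there are an index $i(m)$ and a node $v_m\in N_{i(m)}$, visible from $\alpha_{i(m)}$, such that $v_m\sim t_m$. The node $v_m\rs(n+1)$ belongs to $N_{i(m)}$, is visible from $\alpha_{i(m)}$, and is equivalent to $t_{n+1}$. By Lemma~\ref{lem:nodes}, all the indices $i(m)$ are equal to one index $i$. So $t_m$ is visible from $\alpha_i$ for all $m>n$. By Lemma~\ref{lem:chart}\eqref{it:ch1}, every term of the branch is resolved by $\alpha_i$. This contradicts (C3) for $\alpha_i$.

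By $(*)$, $N'$ is a small generic extension of $N_i[b^i]$. Since $\alpha_i^{b^i}\subseteq\alpha'$, the point $b^i$ witnesses $s_i<s'$.

\eqref{it:am2} Write $r=(O,\dot q)$. In the forcing described by Steps 1 and 2, the conditions which involve only finitely many indices are dense. Given such a condition, take an index $i\ne0$ which it does not involve, with $\sigma_i=\sigma$. Since each $H_u$ is dense in $E_u$, we can shrink the open set imposed on $f$, and impose an open set on $h^i$, so as to force $f+h^i\in O$. We can then put the value of $\dot q$ in $g_i$. Thus the conclusion is forced by a dense set of conditions.
\end{proof}

\begin{corollary}\label{cor:amalg}
Let $s<s_0$, let $\sigma$ be a scheme over $s$, and let $r\in\IP_\sigma$. There are a generic filter $G\subseteq\IP_\sigma$ containing $r$, and a state $s'$, such that $s_0<s'$ and $s[G]<s'$.
\end{corollary}
\begin{proof}
Write $s_0=(N_0,\alpha_0)=s[f*g_0]$ for some scheme $\sigma_0$. Put $\sigma_1:=\sigma$ and $r=(O,\dot q)$. Take a point $b^0$ of $E(s_0)$ generic over $N_0$. Next take a point $h^1$ of $H(s)$, generic over $N_0[b^0]$, with $f+h^1\in O$; this is possible because each $H_u$ is dense in $E_u$. Finally take $g_1*b^1\subseteq\IS_1$ generic over $N_0[b^0][h^1]$, with the value of $\dot q$ in $g_1$. By the product lemma, these data form an amalgam of $(\sigma_0,\sigma_1)$. Apply Proposition~\ref{prop:amalg}\eqref{it:am1}.
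\end{proof}

\section{The model}\label{sec:model}
\subsection{A rich chain of states}
\begin{lemma}\label{lem:rich}
There is a chain $S_0<S_1<\cdots$ of states such that the set
$$\cK:=\{s:s<S_k\text{ for some }k\}$$
has the following property: for every $s\in\cK$, every scheme $\sigma$ over $s$ and every $r\in\IP_\sigma$, there is a generic filter $G\subseteq\IP_\sigma$ with $r\in G$ and $s[G]\in\cK$.
\end{lemma}
\begin{proof}
Let $S_0:=(V,\varnothing)$ and let $S_1$ be any extension of $S_0$. There are only countably many states below a given state, since each of them is determined by a generic filter over $V$ and a chart, both lying in a given countable model. So each $S_k$ gives rise to countably many triples $(s,\sigma,r)$ with $s<S_k$. By the usual bookkeeping, we treat each of them at some stage $m\ge k$. At this stage $s<S_m$, and Corollary~\ref{cor:amalg} provides $G\ni r$ and a state $S_{m+1}$ which extends both $S_m$ and $s[G]$.
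\end{proof}

Fix such a chain, and write $S_k=(M_k,\beta_k)$. We code nodes, and sequences of nodes, by subsets of $\IN$ in some absolute way. Define
\begin{align*}
P&:=\{z\subseteq\kappa:z\in M_k\text{ for some }k\},\\
\cT&:=\{t:\text{for some $k$, $t$ is a node of $M_k$ visible from }\beta_k\},\\
M&:=L_\lambda(P,\cT).
\end{align*}
Thus $M$ is the constructible hierarchy of height $\lambda$ built over the transitive closure of $\{P,\cT\}$.

\subsection{Truth in $M$ is decided in each state}
\begin{proposition}\label{prop:truth}
$M$ is a model of $\ZF$. For each formula $\varphi$ there is a formula $\varphi^*$ with the following property. If $s=(N,\alpha)\in\cK$, and if $\vec z\in N$ is a finite sequence of ordinals and subsets of $\kappa$, then
$$M\models\varphi(\vec z,P,\cT)\iff N\models\varphi^*(\vec z,\kappa,\alpha).$$
\end{proposition}
\begin{proof}
Fix $s=(N,\alpha)\in\cK$. We define in $N$, uniformly from $\alpha$, a poset $\IF$ which adds a chain of states.

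A {\em plan} of length $n$ is a sequence $\rho=(\dot\sigma_1,\dots,\dot\sigma_n)$ describing an iteration: $\IP_0$ is trivial, $\IP_{j+1}=\IP_j*\IP_{\dot\sigma_{j+1}}$, and $\IP_j$ forces that $\dot\sigma_{j+1}$ is a scheme over the state obtained from $s$ after $j$ steps. We write $\IP_\rho$ for $\IP_n$. For a generic filter $G\subseteq\IP_\rho$, we write $s[G]$ for the last state obtained. All these posets are small up to equivalence, and charts are sets of reals. So names of a fixed bounded rank suffice to represent all schemes up to equivalence, and we use only such names.

The conditions of $\IF$ are the pairs $(\rho,r)$, where $\rho$ is a plan and $r\in\IP_\rho$. If $\rho$ has length $n$, we let $(\rho',r')\le(\rho,r)$ when $\rho'$ extends $\rho$ and $r'\rs n\le r$. A generic filter of $\IF$ gives an infinite plan and coherent generic filters $G_n\subseteq\IP_n$, hence a chain of states $s[G_n]$. Let $\dot P$ and $\dot\cT$ name the sets defined from this chain in the way $P$ and $\cT$ were defined from $(S_k)_k$.

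\smallskip\noindent{\em Claim. Every condition of $\IF$ belongs to a filter $\Gamma$, generic over $N$, such that $\dot P^\Gamma=P$ and $\dot\cT^\Gamma=\cT$.}

\smallskip
Call $(\rho,G)$ a {\em position} if $\rho$ is a plan, $G\subseteq\IP_\rho$ is generic over $N$, and $s[G]\in\cK$. The empty plan gives a position. Positions are ordered by extension of the plan and of the filter. Let $(\rho,G)$ be a position, with $\rho$ of length $n$. It can be extended in three ways.
\begin{enumerate}[(a)]
\item Let $(\rho',r')\in\IF$, where $\rho'$ extends $\rho$ and $r'\rs n\in G$. Finitely many applications of Lemma~\ref{lem:rich} extend $(\rho,G)$ to a position $(\rho',G')$ with $r'\in G'$.
\item Let $D\in N$ be dense in $\IF$. The set of all $r'\rs n$, where $(\rho',r')\in D$ and $\rho'$ extends $\rho$, belongs to $N$ and is dense in $\IP_\rho$. So it meets $G$. By (a), we can extend $(\rho,G)$ to a position $(\rho',G')$ such that $(\rho',r')\in D$ for some $r'\in G'$.
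\item For all large $m$ we have $s[G]<S_m$. Then $S_m$ is obtained from a scheme over $s[G]$. This scheme has a name which is forced by every condition of $\IP_\rho$ to be a scheme (use the trivial scheme where needed). So we can extend $(\rho,G)$ by one step to a position whose last state is $S_m$.
\end{enumerate}
Start by applying (a) to the empty position and the given condition. Then alternate (b), for the countably many dense sets of $N$, and (c), for larger and larger $m$. We get an infinite plan $\rho_\infty$ and coherent generic filters $G_n$. The set
$$\Gamma:=\{(\rho_\infty\rs n,r):n\in\IN,\ r\in G_n\}$$
is a filter of $\IF$. It contains the given condition and is generic over $N$. Each state $s[G_n]$ lies below some $S_m$, and infinitely many $S_m$ occur among the $s[G_n]$. So the two chains define the same sets $P$ and $\cT$. This proves the Claim.

\smallskip
It follows that $M$ is the inner model $L(P,\cT)$ of $N[\Gamma]$, so $M\models\ZF$. Let $\varphi^*(\vec z,\kappa,\alpha)$ say that every condition of $\IF$ forces $L(\dot P,\dot\cT)\models\varphi(\vec z,\dot P,\dot\cT)$. If $\varphi^*$ holds in $N$, then $\varphi$ holds in $M$. If $\varphi^*$ fails, some condition forces the negation. By the Claim applied to this condition, $\varphi$ fails in $M$.
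\end{proof}

In $M$, every set is definable from $P$, $\cT$, finitely many ordinals and one element of $P$. More precisely, $M$ has a definable surjection $\Theta$ from $\lambda\times P$ onto $M$.

\begin{corollary}\label{cor:sets}
Every set of ordinals in $M$ belongs to some $M_k$. Hence $P$ is the power set of $\kappa$ in $M$, and $M$ has the same alephs as $L_\lambda$.
\end{corollary}
\begin{proof}
The parameters defining the set, other than $P$ and $\cT$, lie in some $M_k$. By Proposition~\ref{prop:truth}, the set is definable in $M_k$. For the last assertion, $L_\lambda\subseteq M$, and each $M_k$ has the same cardinals as $L_\lambda$.
\end{proof}

\subsection{Choice holds for $\kappa$-indexed families}
\begin{proposition}\label{prop:choice}
$M\models\AC(\kappa)$.
\end{proposition}
\begin{proof}
Let $(A_\xi)_{\xi<\kappa}\in M$ be a family of non-empty sets. For each $\xi$, let $\delta_\xi$ be the least ordinal such that
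$$Y_\xi:=\{y\in P:\Theta(\delta_\xi,y)\in A_\xi\}$$
is non-empty. It is enough to find in $M$ a choice function for $(Y_\xi)_{\xi<\kappa}$.

The relation $y\in Y_\xi$ is defined in $M$ by a formula $\varphi(\xi,y,\vec z,P,\cT)$, where $\vec z$ consists of ordinals and members of $P$. Fix $s=(N,\alpha)\in\cK$ with $\vec z\in N$. By Proposition~\ref{prop:truth}, for every $(\tilde N,\tilde\alpha)\in\cK$ which extends $s$,
\begin{equation}\label{eq:trace}
Y_\xi\cap\tilde N=\{y\in\tilde N:y\subseteq\kappa\text{ and }\tilde N\models\varphi^*(\xi,y,\vec z,\kappa,\tilde\alpha)\}.
\end{equation}

Given $\xi<\kappa$, there is $k$ such that $s<S_k$ and $Y_\xi$ meets $M_k$. The state $S_k$ comes from a scheme over $s$. By \eqref{eq:trace} and the forcing theorem, there are a scheme $\tau_\xi=(\dot\IQ_\xi,\dot\alpha_\xi)$ over $s$ and a condition $r_\xi\in\IP_{\tau_\xi}$ such that
\begin{equation}\label{eq:force}
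r_\xi\Vdash\exists y\subseteq\kappa\ \ \varphi^*(\xi,y,\vec z,\kappa,\dot\alpha_\xi).
\end{equation}
Property \eqref{eq:force} is expressible in $N$, which satisfies the Axiom of Choice. So we may assume that the family $(\tau_\xi,r_\xi)_{\xi<\kappa}$ belongs to $N$.

Let $I:=\kappa\times\IN$, which has at most $2^{\aleph_0}$ elements in $N$, and let $\sigma_{(\xi,m)}:=\tau_\xi$. By Proposition~\ref{prop:amalg}\eqref{it:am1}, every amalgam of $(\sigma_i)_{i\in I}$ extends $s$, with the point $f$ of Step 1 as a witness. So the construction of the amalgam is itself a scheme over $s$. By Lemma~\ref{lem:rich}, some amalgam $s'=(N',\alpha')$ belongs to $\cK$. The corresponding states $s_i=(N_i,\alpha_i)$ satisfy $s<s_i<s'$, so they also belong to $\cK$.

Let $\xi<\kappa$. By Proposition~\ref{prop:amalg}\eqref{it:am2}, there is $i$ with $\sigma_i=\tau_\xi$ and $r_\xi\in G_i$. By \eqref{eq:force}, and by \eqref{eq:trace} applied to $s_i$, the set $Y_\xi$ meets $N_i$. Hence it meets $N'$.

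By \eqref{eq:trace} applied to $s'$, the family $(Y_\xi\cap N')_{\xi<\kappa}$ belongs to $N'$. Its terms are non-empty, so it has a choice function in $N'$. This function is coded by a subset of $\kappa$ in $N'$, that is, by a member of $P$. So it belongs to $M$.
\end{proof}

\subsection{The tree has no branch}
\begin{proposition}\label{prop:nobranch}
In $M$, the set $\cT$ is a circle tree which contains no branch.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:sets}, the nodes of $M$ are exactly the nodes of the models $M_k$. So in $M$ the set $\cT$ is closed under $\sim$. It contains $\varnothing$, and it is closed under initial segments by Lemma~\ref{lem:chart}\eqref{it:ch1}. If $u\in M_k$ is visible from $\beta_k$, then $u$ is resolved by $\beta_{k+1}$, so $u\cat f\in\cT$ for some $f$. By Lemma~\ref{lem:chart}\eqref{it:ch2} and the definition of visibility, the set of all such $f$ is a coset of $H_u$ in $M$.

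Suppose that $(t_n)_{n\in\IN}\in M$ is a branch of nodes of $\cT$. By Corollary~\ref{cor:sets}, it belongs to some $M_k$. By (C3), there is a least $n$ such that $u:=t_n$ is not resolved by $\beta_k$. The node $u$ is visible from $\beta_k$: this is trivial if $n=0$, and follows from Lemma~\ref{lem:chart}\eqref{it:ch3} otherwise. So $u$ belongs to the frontier of $S_k$.

Let $f$ witness $S_k<S_{k+1}$, and write $t_{n+1}=u'\cat a$, where $u'\sim u$ and $a\in M_k$. For large $m$, both $u\cat f_u$ and $u'\cat a$ are visible from $\beta_m$. Hence $f_u-a\in H_u$, and in particular $f_u-a$ is bounded. By Lemma~\ref{lem:spaces}\eqref{it:meager}, $f_u$ then belongs to a meager $F_\sigma$ subset of $E_u$ coded in $M_k$. This is impossible, since $f_u$ is generic over $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Propositions~\ref{prop:truth} and~\ref{prop:choice} and Corollary~\ref{cor:sets}, $M$ is a model of $\ZF+\AC(\kappa)$ with the same ordinals and alephs as $L_\lambda$. In particular it satisfies $\ACD$. In $M$, apply Theorem~\ref{theo:spaces} to the circle tree of Proposition~\ref{prop:nobranch}.
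\end{proof}

\section{Further failures of compactness}\label{sec:cons}
{\em In this section we argue inside $M$}, with the tree $\cT$ and the spaces $K_n$ built above.

\subsection{Powers, inverse limits and subsequences}
\begin{corollary}\label{cor:top}
The following statements hold in $M$.
\begin{enumerate}[(i)]
\item\label{it:t1} Some separable, first countable, compact Hausdorff space $K$ is such that $K^{\IN}$ is not countably compact.
\item\label{it:t2} Some inverse sequence of non-empty compact Hausdorff spaces, with continuous onto maps, has an empty limit.
\item\label{it:t3} Some sequence of sequentially compact Hausdorff spaces has a product which is not sequentially compact.
\end{enumerate}
\end{corollary}
\begin{proof}
\eqref{it:t1} Let $K$ be the one-point compactification of the topological sum of the $K_n$. Then $\prod_nK_n$ is a closed subset of $K^\IN$.

\eqref{it:t2} The spaces $K_n\setminus\IN$ are non-empty and compact. The map $x_t\mapsto x_{t\rs n}$ sends $K_{n+1}\setminus\IN$ onto $K_n\setminus\IN$. It is continuous, because its coordinate at $u\in\cT_n$ is the composite of $\pi_{u\cat f}$, for any $u\cat f\in\cT$, with the projection $X_{u\cat f}\to X_u$. By $\ACD$, a point of the inverse limit would give a branch of $\cT$.

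\eqref{it:t3} Each $K_n$ is first countable and compact, hence sequentially compact. The sequence $((k,k,\dots))_k$ has no convergent subsequence in the product.
\end{proof}

\subsection{The Alaoglu theorem for $\ell^1$-sums}
Say that a Banach space has the {\em Alaoglu property} if the closed unit ball of its continuous dual is weak* compact. The dual ball of the $\ell^1$-sum of a sequence of Banach spaces is canonically homeomorphic with the product of their dual balls. So $\DC$ implies that this property passes to countable $\ell^1$-sums.

\begin{theorem}
In $M$, there is a sequence of closed subspaces of $\ell^\infty(\IN)$ which have the Alaoglu property, and whose $\ell^1$-sum does not have it.
\end{theorem}
\begin{proof}
Let $Z_n$ be the closed linear span of $\bigcup_{t\in\cT_n}H_t$ in $\ell^\infty(\IN)$, and let $B_n$ be its dual ball with the weak* topology. The members of $Z_n$ extend continuously to $K_n$ and separate its points. So evaluation embeds $K_n$ as a closed subset of $B_n$. Therefore $\prod_nB_n$ is not compact. It remains to show that each $B_n$ is compact.

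Let $D$ be the set of finitely supported $\mu\in\ell^1(\IN)$ with $\|\mu\|_1\le1$. It acts on $\ell^\infty(\IN)$ by duality. By separation of convex sets in finite dimension, its image is dense in $B_n$. Say that a filter $\cG$ on $D$ {\em controls} a set $Z\subseteq\ell^\infty(\IN)$ if, for every $\phi\in Z$, both $\mu^+(\phi)$ and $\mu^-(\phi)$ converge along $\cG$. Such a filter controls the closed linear span of $Z$. By Lemma~\ref{lem:crit}, it suffices to show that every filter on $D$ has a refinement which controls $Z_n$.

Since $[0,1]^\IN$ is compact, every filter on $D$ has a refinement which controls a given separable set. This settles the case $n=0$. Suppose now that $\cG$ controls $Z_n$. For $u\in\cT_n$, let $\Psi_u$ be the set of $\psi\in H_u$ such that $0\le\psi\le1$ and $\psi=1$ near $p_u$, and let
$$m(u):=\inf_{\psi\in\Psi_u}\ \lim_{\cG}|\mu|(\psi).$$
This number depends only on the class of $u$. If $u_1,\dots,u_q$ are pairwise inequivalent, the filters $\cF_{u_j}$ are pairwise incompatible. So there are functions $\psi_j\in\Psi_{u_j}$ with disjoint supports in $\IN$, whence $\sum_jm(u_j)\le1$. The classes with $m(u)>0$ thus form a countable union of finite sets.

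Using $\ACD$, choose countably many nodes $u_j\cat f_j\in\cT_{n+1}$ such that the $u_j$ represent all these classes. Refine $\cG$ so that it controls the separable set $\bigcup_jH_{u_j\cat f_j}$. Now let $t=u\cat f\in\cT_{n+1}$ and $\phi\in H_t$.

If $m(u)>0$, then $u\sim u_j$ for some $j$. By \eqref{eq:homeo} we have $H_t=H_{u_j\cat f_j}$, so $\phi$ is controlled.

Suppose that $m(u)=0$. The map $x\mapsto(x,\overline{f(x)})$ sends $X_u\setminus\{p_u\}$ continuously into $X_t$, so $\phi\in E_u$. Hence $(1-\psi)\phi\in H_u$ for every $\psi\in\Psi_u$, and this function is controlled. Moreover $|\mu^\pm(\psi\phi)|\le\|\phi\|_\infty\,|\mu|(\psi)$, and the limit of the right-hand side can be made arbitrarily small. So $\mu^+(\phi)$ and $\mu^-(\phi)$ are Cauchy along $\cG$, and they converge.

Thus the refined filter controls $Z_{n+1}$.
\end{proof}

\begin{question}
The spaces $K_n$ contain circles for $n\ge1$, and Lemma~\ref{lem:cat} relies on convexity. Does $\ACD$ imply that every countable product of zero-dimensional compact Hausdorff spaces is compact?
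\end{question}

\begin{question}
In Remark~\ref{rem:ultra}, can the free ultrafilter be replaced by the Hahn--Banach theorem? That is, do $\ACD$ and the Hahn--Banach theorem together imply $\TD$?
\end{question}

\end{document}
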